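\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\TM}{\mathcal{T}_{\mathbf{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Elementary proofs for Markov hom tree-shifts]{Large deviations and Hausdorff dimensions of Markov hom tree-shifts: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

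\begin{document}

\begin{abstract}
This paper gives short, self-contained proofs of three theorems of Ban, Lai, and Wu: Cram\'er's theorem for finite-state Markov chains on a rooted $d$-tree, the almost sure convergence of sample means, and the formula for the Hausdorff dimension of an irreducible Markov hom tree-shift. The large deviation principle is reduced to sums of independent variables by conditioning on a single event. Both bounds on the dimension come from one identity derived from an eigenvector of the transfer operator. Neither the method of types nor a minimax theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

This paper reproves, by elementary means and in full generality, the large deviation principle and the dimension formula of Ban, Lai, and Wu \cite{BLW}, together with the ergodic theorem that links them.

Let $\cA$ be a finite set and let $d\ge2$. The \emph{rooted $d$-tree} $T$ is the set of finite words over $\{1,\dots,d\}$. Its root is the empty word $\epsilon$, and the parent $\tilde g$ of $g\ne\epsilon$ is obtained by deleting the last letter. We write $\Xi_n$ for the set of words of length $n$ and put $\Delta_n=\bigcup_{i=0}^n\Xi_i$. For $t\in\cA^T$, the cylinder $[t]_n$ consists of the labelings that agree with $t$ on $\Delta_n$.

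\begin{definition}
Let $M$ be a stochastic matrix indexed by $\cA$. The \emph{Markov chain indexed by $T$} with transition matrix $M$ and initial state $a$ is the coordinate process $(X_g)_{g\in T}$ on $\cA^T$ under the probability measure $\PP_a$ given by
\begin{equation}\label{eq:markov}
\PP_a([t]_n)=\prod_{g\in\Delta_n\setminus\{\epsilon\}}M_{t_{\tilde g},t_g}\qquad\text{whenever }t_\epsilon=a .
\end{equation}
\end{definition}

Chains indexed by general trees were introduced by Benjamini and Peres \cite{BP}. Their limit theory on regular trees (see, e.g., \cite{Guyon,Yang}) concerns sample means such as
\[
Y_n=\frac1{|\Delta_n|}\sum_{g\in\Delta_n\setminus\{\epsilon\}}\log A_{X_{\tilde g},X_g},
\]
where $A\in\RR_{>0}^{\cA\times\cA}$ is a weight matrix. Large deviations on random trees are treated in \cite{DMS}. On the $d$-tree the last level occupies a fixed proportion of $\Delta_n$, so $Y_n$ may oscillate with the \emph{period} $p=\gcd\{n\ge1:(M^n)_{a_0,a_0}>0\}$ of the initial state $a_0$. The period is called finite when this set is nonempty.

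Write $\odot$ for entrywise products and powers, and $\mathbf 1$ for the all-one vector. For a nonnegative matrix $B$ and $r>0$, let
\[
\Psi_{B,r}(x)=(Bx)^{\odot r},\qquad x\in\RR_{\ge0}^{\cA}.
\]

\begin{theorem}[{Cram\'er's theorem, \cite[Theorem 1.2]{BLW}}]\label{thm:ldp}
Let $a_0$ be a state of finite period $p$ and let $j\ge0$. For every $\mu\in\RR$ the limit
\[
\Lambda_j(\mu)=\lim_{n\to\infty}\frac{\log\big((\Psi_{M\odot A^{\odot\mu},d})^{pn+j}(\mathbf 1)\big)_{a_0}}{|\Delta_{pn+j}|}
\]
exists. With $\Lambda_j^*(\alpha)=\sup_{\mu\in\RR}[\mu\alpha-\Lambda_j(\mu)]$, every Borel set $S\subset\RR$ satisfies
\[
-\inf_{\mathring S}\Lambda_j^*\le\liminf_{n\to\infty}\frac{\log\PP_{a_0}(Y_{pn+j}\in S)}{|\Delta_{pn+j}|}
\le\limsup_{n\to\infty}\frac{\log\PP_{a_0}(Y_{pn+j}\in S)}{|\Delta_{pn+j}|}\le-\inf_{\overline S}\Lambda_j^* .
\]
\end{theorem}

\noindent Here $M$ may be reducible. If $M$ is \emph{irreducible}, meaning that for all $a,b$ there is $n\ge1$ with $(M^n)_{a,b}>0$, then all states have the same period and the typical behavior of $Y_n$ is explicit.

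\begin{theorem}[{\cite[Theorem 1.3]{BLW}}]\label{thm:lln}
Let $M$ be irreducible of period $p$, let $a_0\in\cA$, and let $j\ge0$. Then $\PP_{a_0}$-almost surely
\[
\lim_{n\to\infty}Y_{pn+j}=\sum_{i=0}^{p-1}\gamma_i\sum_{a,b\in\cA}\pi^{(i+1-j)}_aM_{a,b}\log A_{a,b},
\qquad \gamma_i=\frac{d^{-i}}{\sum_{\ell=0}^{p-1}d^{-\ell}} .
\]
Here $\pi^{(0)}$ is the stationary distribution of $M^p$ on the cyclic class of $a_0$, and $(\pi^{(i)})_{i\in\ZZ}$ is the $p$-periodic sequence with $\pi^{(i)}=\pi^{(i+1)}M$.
\end{theorem}

The second subject of the paper is the \emph{Markov hom tree-shift} of a $0$--$1$ matrix $\bM$,
\[
\TM=\{t\in\cA^T:\bM_{t_{\tilde g},t_g}=1\text{ for all }g\ne\epsilon\}.
\]
Tree-shifts go back to Aubrun and B\'eal \cite{AB}, and their entropy was studied by Petersen and Salama \cite{PS}. As in \cite{BLW}, dimensions refer to the metric
\[
D(t,t')=\exp\big(-\sup\{|\Delta_n|:t|_{\Delta_n}=t'|_{\Delta_n}\}\big),\qquad\sup\emptyset=0 .
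\]
For $r$ in $\cR_{p,d}=\{(r_0,\dots,r_{p-1})\in(0,d]^p:\prod_ir_i=1\}$, define
\begin{gather*}
\cL_{\bM,r}=\Psi_{\bM,r_{p-1}}\circ\dots\circ\Psi_{\bM,r_0},\\
\rho_*(\cL_{\bM,r})=\inf\{\rho>0:\cL_{\bM,r}(x)=\rho x\text{ for some }x\in\RR^{\cA}_{\ge0}\setminus\{0\}\}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.4]{BLW}}]\label{thm:dim}
If $\bM$ is irreducible of period $p$, then
\[
\dim_H\TM=\min_{r\in\cR_{p,d}}\Big(\sum_{\ell=0}^{p-1}\prod_{i=0}^{\ell}r_i^{-1}\Big)^{-1}\log\rho_*(\cL_{\bM,r}),
\]
and the minimum is attained. If $\bM$ is primitive, that is, $p=1$, the dimension is the logarithm of the spectral radius of $\bM$.
\end{theorem}

The only earlier proofs we know of are those in \cite{BLW}. There, Theorem~\ref{thm:ldp} is obtained from the pattern counts of \cite{BW} and a recursive use of Sion's minimax theorem, and Theorem~\ref{thm:lln} is deduced from it. Theorem~\ref{thm:dim} requires in addition a covering by types and the equality of four optimization problems. That equality rests on nonlinear Perron--Frobenius theory \cite{LN} and on geometric convergence of the normalized iterates of $\cL_{\bM,r}$.

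Our strategy is as follows. For Theorem~\ref{thm:ldp}, we force the whole of level $n-m$ to carry the state $a_0$. The cost is $O(d^{-m})$ on the scale $|\Delta_n|$, and the subtrees below that level become independent and identically distributed. The possible non-differentiability of $\Lambda_j$, which is the obstacle noted in \cite{BLW}, then plays no role. Theorem~\ref{thm:lln} follows separately from a variance bound. For Theorem~\ref{thm:dim}, each eigenvector of $\cL_{\bM,r}$ yields a stochastic matrix $P$ for which $-\log P_{a,b}$, weighted by the cyclic class of $b$, equals a constant plus $u_a-u_b$. Summing this identity over the levels of an arbitrary labeled tree gives the upper bound. Averaging it against stationary chains and minimizing over the weights gives the lower bound.

Several ingredients have precedents. The closest in method is the work of Kenyon, Peres, and Solomyak \cite{KPS} on multiplicative subshifts, which follows McMullen \cite{McM}. They build a Markov measure from a nonlinear equation and bound its lower local dimension at every point by a telescoping average. Section~\ref{sec:upper} adapts that argument to periodic weights. The matrix $P$ is a nonlinear version of Parry's \cite{Parry}. Both $P$ and the change of variables \eqref{eq:qr} occur in \cite[Appendix A.2]{BLW}, and the use of Theorem~\ref{thm:lln} for the lower bound is also taken from \cite{BLW}. Steering a level to a single state is used for the packing dimension in \cite[Appendix B]{BLW}, and deriving large deviations from decoupled blocks is the classical subadditive approach (see \cite{CP,DZ}). Other standard devices are credited where they appear.

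Section~\ref{sec:prelim} collects the background. Theorems~\ref{thm:ldp} and~\ref{thm:lln} are proved in Section~\ref{sec:ldp}, and Theorem~\ref{thm:dim} in Section~\ref{sec:dim}, which does not depend on Theorem~\ref{thm:ldp}. Section~\ref{sec:discussion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

We use the following textbook facts (see \cite{Seneta}). An irreducible nonnegative matrix $M$ of period $p$ partitions $\cA$ into \emph{cyclic classes} $\cA_i$, $i\in\ZZ/p\ZZ$. We number them against the direction of the transitions:
\[
M_{a,b}>0\quad\Longrightarrow\quad(a,b)\in\cA_{i+1}\times\cA_i\ \text{ for some }i .
\]
Any class may be chosen as $\cA_0$. For all large $n$, the matrix $M^{pn}$ is positive on each $\cA_i\times\cA_i$. If $M$ is also stochastic, it has a unique stationary distribution $\pi$, which is positive. The vectors $\pi^{(i)}=p\,\pi|_{\cA_i}$, extended by zero, are probability vectors with $\pi^{(i)}=\pi^{(i+1)}M$. Moreover, $\tau M^{pn}\to\pi^{(i)}$ uniformly over probability vectors $\tau$ supported on $\cA_i$. When $a_0\in\cA_0$, these are the vectors of Theorem~\ref{thm:lln}.

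We also need Billingsley's lemma \cite{Bil}, whose proof we recall for the metric $D$.

\begin{lemma}\label{lem:bil}
Let $E\subset\cA^T$ be closed and nonempty, let $\PP$ be a Borel probability measure on $\cA^T$, and put
\[
\underline{\dim}(\PP,t)=\liminf_{n\to\infty}\frac{-\log\PP([t]_n)}{|\Delta_n|}.
\]
\begin{enumerate}
\item If $\PP(E)=1$ and $\underline{\dim}(\PP,t)\ge\lambda$ for $\PP$-almost every $t$, then $\dim_HE\ge\lambda$.
\item If $\underline{\dim}(\PP,t)\le\lambda$ for every $t\in E$, then $\dim_HE\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<s<\lambda$. For some $N$, the set $E'$ of $t\in E$ with $\PP([t]_n)\le e^{-s|\Delta_n|}$ for all $n\ge N$ has positive measure. Its points have measure zero, and any subset of diameter $e^{-|\Delta_n|}$ lies in a cylinder $[t]_n$ with $t\in E'$. Thus every sufficiently small $U\subset E'$ has outer measure at most $(\operatorname{diam}U)^s$, and $\mathcal H^s(E')\ge\PP(E')>0$.

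(2) Let $s>\lambda$ and $N\ge1$. For $t\in E$, take the least $n\ge N$ with $\PP([t]_n)\ge e^{-s|\Delta_n|}$. The resulting cylinders form a disjoint cover of $E$ by sets $U$ with $\operatorname{diam}U\le e^{-|\Delta_N|}$ and $(\operatorname{diam}U)^s\le\PP(U)$. Letting $N\to\infty$ gives $\mathcal H^s(E)\le1$.
\end{proof}

\section{Large deviations and sample means on $d$-trees}\label{sec:ldp}

In this section $\PP=\PP_{a_0}$. Choose $K$ such that $|\log A_{a,b}|\le K$ for all $a,b$ and every positive entry of $M$ is at least $e^{-K}$. Set
\[
S_n=|\Delta_n|Y_n,\qquad F_n(\mu)=\frac{\log\EE\,e^{\mu S_n}}{|\Delta_n|}.
\]
The derivative $F_n'(\mu)$ is the mean of $Y_n$ under the law with density proportional to $e^{\mu S_n}$. Since $|Y_n|\le K$, we have $|F_n'|\le K$, and clearly $F_n(0)=0$. The following lemma provides the reduction to independent variables.

\begin{lemma}\label{lem:regen}
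For every large multiple $k$ of $p$ there is an event $E_k$ with the following property. For each $m\ge0$ and $n=k+m$, there is a random variable $\overline Y$ which, conditionally on $E_k$, is the mean of $d^k$ independent copies of $Y_m$, and
\[
\PP(E_k)\ge e^{-Kd^{-m}|\Delta_n|},\qquad|Y_n-\overline Y|\le2Kd^{-m}.
\]
\end{lemma}

\begin{proof}
The set $\{k\ge1:(M^k)_{a_0,a_0}>0\}$ is closed under addition, so it contains all large multiples of $p$. For such $k$, choose a path $a_0=b_0,b_1,\dots,b_k=a_0$ of positive probability. Let $E_k$ be the event that $X_g=b_i$ for all $g\in\Xi_i$ and all $i\le k$. Then $\PP(E_k)\ge e^{-K|\Delta_k|}$. Given $E_k$, the processes $(X_{hg})_{g\in T}$, $h\in\Xi_k$, are independent with law $\PP$. Let $\overline Y$ be the average of the values of $Y_m$ on these $d^k$ processes. Then
\[
S_n=S_k+d^k|\Delta_m|\overline Y,\qquad|\Delta_n|=|\Delta_{k-1}|+d^k|\Delta_m|,
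\]
so $|\Delta_n|\,|Y_n-\overline Y|\le2K|\Delta_k|$. Both estimates now follow from $|\Delta_k|\le d^{-m}|\Delta_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Throughout, $m$ and $n$ are congruent to $j$ modulo $p$, $k=n-m$, and $N=d^k|\Delta_m|\le|\Delta_n|$. In the notation of Lemma~\ref{lem:regen}, independence gives
\begin{equation}\label{eq:mgf}
\EE\big[e^{\mu N\overline Y}\bigm|E_k\big]=e^{NF_m(\mu)}.
\end{equation}

\emph{Existence of the limit.} The vectors $v_n=(\EE_ae^{\mu S_n})_{a\in\cA}$ satisfy $v_0=\mathbf 1$. Splitting $T$ at the root gives $v_{n+1}=\Psi_{M\odot A^{\odot\mu},d}(v_n)$. Hence the sequence defining $\Lambda_j(\mu)$ is $F_n(\mu)$. By \eqref{eq:mgf} and Jensen's inequality with exponent $|\Delta_n|/N\ge1$, we have $\EE[e^{\mu|\Delta_n|\overline Y}\mid E_k]\ge e^{|\Delta_n|F_m(\mu)}$. Lemma~\ref{lem:regen} therefore yields, for fixed $m$ and all large $n$,
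\[
F_n(\mu)\ge F_m(\mu)-K(1+2|\mu|)d^{-m}.
\]
So $\liminf_nF_n(\mu)\ge\limsup_mF_m(\mu)$, and the limit exists. It is finite, and the convergence is uniform on bounded intervals, because $F_n(0)=0$ and $|F_n'|\le K$. As a supremum of affine functions, one of which is zero, $\Lambda_j^*$ is lower semicontinuous and nonnegative.

\emph{Upper bound.} Let $c<\inf_{\overline S}\Lambda_j^*$. The open sets $V_\mu=\{y:\mu y-\Lambda_j(\mu)>c\}$ cover the compact set $\overline S\cap[-K,K]$, so finitely many of them do. For each of these, Markov's inequality gives
\[
\PP(Y_n\in V_\mu)\le e^{-|\Delta_n|(c+\Lambda_j(\mu)-F_n(\mu))}=e^{-|\Delta_n|(c+o(1))}.
\]
Summing, and letting $c$ increase to $\inf_{\overline S}\Lambda_j^*$, proves the upper bound.

\emph{Lower bound.} Let $\alpha\in\mathring S$ with $I=\Lambda_j^*(\alpha)<\infty$. Given $\delta>0$, put $L=(|\alpha|+K)/(2\delta)$. Fix $m$ so large that $Kd^{-m}\le\delta$ and $|F_m-\Lambda_j|\le\delta$ on $[-L,L]$. We choose a tilting parameter by the usual quadratic penalization: let $\mu$ maximize
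\[
\mu\alpha-F_m(\mu)-\delta\mu^2
\]
over $\RR$, and put $\beta=F_m'(\mu)$. Then $\alpha-\beta=2\delta\mu$, so $|\mu|\le L$. Comparison with the value at $0$ gives $\delta\mu^2\le\mu\alpha-F_m(\mu)\le I+\delta$. Consequently,
\begin{equation}\label{eq:beta}
|\alpha-\beta|\le2\sqrt{\delta(I+\delta)},\qquad
\mu\beta-F_m(\mu)=\mu\alpha-F_m(\mu)-2\delta\mu^2\le I+\delta .
\end{equation}

Now let $n\to\infty$ and apply Cram\'er's change of measure. By \eqref{eq:mgf}, the function $e^{N(\mu\overline Y-F_m(\mu))}$ is a probability density with respect to $\PP(\,\cdot\mid E_k)$. It factors over the $d^k$ subtrees. Under the tilted law, $\overline Y$ is therefore the mean of $d^k$ independent variables bounded by $K$, each with expectation $\beta$. By Chebyshev's inequality, the event
\[
G=\big\{|\overline Y-\beta|\le\delta/(1+|\mu|)\big\}
\]
has tilted probability at least $1/2$ for large $n$. On $G$ the density is at most $e^{|\Delta_n|(I+2\delta)}$, by \eqref{eq:beta}. Hence
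\[
\PP(G)\ge\PP(E_k)\,\PP(G\mid E_k)\ge\tfrac12e^{-|\Delta_n|(I+3\delta)}.
\]
On $G$ we also have $|Y_n-\alpha|\le3\delta+2\sqrt{\delta(I+\delta)}$, which forces $Y_n\in S$ if $\delta$ is small. Letting $\delta\to0$ gives $\liminf_n|\Delta_n|^{-1}\log\PP(Y_n\in S)\ge-I$, as required.
\end{proof}

The next proof compares frequencies with their conditional means, a familiar scheme for aperiodic chains (cf.\ \cite{Guyon,Yang}). Applied one level at a time, it covers the periodic case too.

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Number the classes so that $a_0\in\cA_0$. Let $\tau_n(a)$ be the proportion of $g\in\Xi_n$ with $X_g=a$, and let $\eta_n(a,b)$ be the proportion with $(X_{\tilde g},X_g)=(a,b)$. Given the labels on $\Delta_{n-1}$, the variable $\eta_n(a,b)$ is an average of $d^n$ independent indicators and has mean $\tau_{n-1}(a)M_{a,b}$. Thus
\[
\EE\sum_{n\ge1}\big(\eta_n(a,b)-\tau_{n-1}(a)M_{a,b}\big)^2\le\sum_{n\ge1}d^{-n}<\infty,
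\]
and almost surely $\eta_n(a,b)-\tau_{n-1}(a)M_{a,b}\to0$ for all $a,b$.

Summing over $a$ gives $\tau_n-\tau_{n-1}M\to0$, and hence $\tau_n-\tau_{n-pk}M^{pk}\to0$ for each fixed $k$. Since $\tau_{n-pk}$ is a probability vector supported on $\cA_{-n}$, letting $k\to\infty$ shows that $\tau_n-\pi^{(-n)}\to0$. Therefore
\[
y_n:=\sum_{a,b}\eta_n(a,b)\log A_{a,b}=\sum_{a,b}\pi_a^{(1-n)}M_{a,b}\log A_{a,b}+o(1).
\]
Finally, $Y_n=\sum_{i=0}^{n-1}(d^{n-i}/|\Delta_n|)\,y_{n-i}$. The $i$-th coefficient is at most $d^{-i}$ and tends to $(1-d^{-1})d^{-i}$. Apply dominated convergence along $n\equiv j\pmod p$ and group the indices $i$ modulo $p$ to obtain the stated limit.
\end{proof}

\section{Hausdorff dimension in the irreducible case}\label{sec:dim}

Let $\bM$ be irreducible of period $p$, with cyclic classes $\cA_i$. We replace the parameter $r$ by a vector of weights in the compact convex set
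\[
\cQ=\Big\{q\in\RR_{\ge0}^{\ZZ/p\ZZ}:\ \sum_iq_i=1,\quad q_i\le d\,q_{i+1}\text{ for all }i\Big\}.
\]
Each $q\in\cQ$ is positive, since one zero entry would force all entries to vanish. The first formula in
\begin{equation}\label{eq:qr}
r_i=\frac{q_i}{q_{i+1}},\qquad\sum_{\ell=0}^{p-1}\prod_{i=0}^{\ell}r_i^{-1}=\sum_{\ell=0}^{p-1}\frac{q_{\ell+1}}{q_0}=\frac1{q_0}
\end{equation}
defines a bijection $q\mapsto r$ from $\cQ$ onto $\cR_{p,d}$. Write $\cL_q$ for the corresponding operator $\cL_{\bM,r}$. By the second formula, our task is to prove
\[
\dim_H\TM=\min_{q\in\cQ}\,q_0\log\rho_*(\cL_q).
\]
For a state $b\in\cA_i$ we write $q(b)=q_i$.

\subsection{Eigenvectors of the transfer operator}

Let $\cC_i$ be the cone of nonnegative vectors vanishing outside $\cA_i$. The operator $\cL_q$ is continuous, and it is homogeneous of degree one because $\prod_ir_i=1$. It preserves each $\cC_i$, and the entries of $\cL_q(x)$ on $\cA_i$ depend only on those of $x$ on $\cA_i$. Wielandt's argument for matrices \cite{Wie} supplies all the Perron--Frobenius theory we need.

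\begin{proposition}\label{prop:eigen}
For each $q\in\cQ$, there are $x\in\cC_0\setminus\{0\}$ and $\rho\ge0$ with $\cL_q(x)=\rho x$. For every such pair, $\rho>0$ and $x$ is positive on $\cA_0$.
\end{proposition}

\begin{proof}
Fix $n\ge1$ with $\bM^{pn}$ positive on $\cA_0\times\cA_0$. If $x\ge y\ge0$, then $\Psi_{\bM,r_i}(x)-\Psi_{\bM,r_i}(y)$ is nonnegative and has the same support as $\bM(x-y)$. Iterating, we find that
\begin{equation}\label{eq:strict}
x,y\in\cC_0,\ x\ge y,\ x\ne y\quad\Longrightarrow\quad\cL_q^n(x)>\cL_q^n(y)\text{ on all of }\cA_0 .
\end{equation}
The case $y=0$ gives the second assertion. For the first, maximize $\rho$ over the nonempty compact set of pairs $(\rho,x)$ with $\rho\ge0$, $x\in\cC_0$, $\sum_ax_a=1$, and $\cL_q(x)\ge\rho x$. If $\cL_q(x)\ne\rho x$ at a maximizer, then \eqref{eq:strict} shows that $x'=\cL_q^n(x)$ satisfies $\cL_q(x')>\rho x'$ on $\cA_0$. After normalizing $x'$, this contradicts maximality.
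\end{proof}

\subsection{Three lemmas}

Both bounds on the dimension rest on the following identity.

\begin{lemma}\label{lem:identity}
Let $q\in\cQ$, let $(x,\rho)$ be as in Proposition~\ref{prop:eigen}, and put $\lambda=q_0\log\rho$. There are a stochastic matrix $P$ with the same support as $\bM$ and a vector $u\in\RR^{\cA}$ such that
\begin{equation}\label{eq:identity}
-q(b)\log P_{a,b}=\frac{\lambda}{p}+u_a-u_b\qquad\text{whenever }\bM_{a,b}=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x^{(0)}=x$ and $x^{(i+1)}=\Psi_{\bM,r_i}(x^{(i)})$ for $0\le i<p$. Then $x^{(i)}$ is positive on $\cA_i$, and $x^{(p)}=\rho x$. Define
\begin{align*}
P_{a,b}&=\frac{\bM_{a,b}\,x^{(i)}_b}{(\bM x^{(i)})_a}&&(a\in\cA_{i+1},\ 0\le i<p),\\
u_b&=q_i\log x_b^{(i)}-\frac{i\lambda}{p}&&(b\in\cA_i,\ 0\le i\le p).
\end{align*}
The two definitions of $u$ on $\cA_0=\cA_p$ agree, by the choice of $\lambda$. If $a\in\cA_{i+1}$ and $\bM_{a,b}=1$, then $b\in\cA_i$, and $q_i/r_i=q_{i+1}$ gives
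\[
-q_i\log P_{a,b}=q_{i+1}\log x_a^{(i+1)}-q_i\log x_b^{(i)}=\frac\lambda p+u_a-u_b .\qedhere
\]
\end{proof}

We next identify $\lambda$ as a maximal weighted entropy. Let $Z$ be the compact set of pairs $z=(\nu,R)$, where $R$ is a stochastic matrix vanishing wherever $\bM$ does and $\nu$ is a probability vector with $\nu R=\nu$. With $0\log0=0$, put
\[
H(q,z)=-p\sum_{a,b}q(b)\,\nu_aR_{a,b}\log R_{a,b}.
\]
This function is continuous on $\cQ\times Z$ and linear in $q$.

\begin{lemma}\label{lem:gibbs}
In the setting of Lemma~\ref{lem:identity}, $\max_{z\in Z}H(q,z)=\lambda$. The only maximizer is $(\pi,P)$, where $\pi$ is the stationary distribution of $P$.
\end{lemma}

\begin{proof}
Average \eqref{eq:identity} with the weights $\nu_aR_{a,b}$. Both marginals of these weights equal $\nu$, so the terms in $u$ cancel and we obtain
\[
\lambda-H(q,z)=p\sum_{i}q_i\sum_{a\in\cA_{i+1}}\nu_a\sum_{b:\,\bM_{a,b}=1}R_{a,b}\log\frac{R_{a,b}}{P_{a,b}} .
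\]
The innermost sum is a relative entropy. It is nonnegative, and it vanishes exactly when the $a$-th rows of $R$ and $P$ agree. Thus $H(q,z)\le\lambda$, with equality at $(\pi,P)$. Conversely, equality forces the rows to agree whenever $\nu_a>0$, so $\nu P=\nu R=\nu$. As $P$ is irreducible, $\nu=\pi$ is positive, and hence $R=P$.
\end{proof}

With the numbering of the classes fixed, $\lambda$ and $(\pi,P)$ thus depend only on $q$. Denote them by $\lambda(q)$ and $z(q)$. The function $\lambda(q)=\max_ZH(q,\cdot)$ is continuous, so it attains its minimum $\lambda^*$ at some $q^*\in\cQ$. The last lemma is the first-order condition at $q^*$, proved by the standard envelope argument (cf.\ \cite{Dan}).

\begin{lemma}\label{lem:optimal}
For every $w\in\cQ$, we have $H(w,z(q^*))\ge\lambda^*$.
\end{lemma}

\begin{proof}
For $0<\delta<1$, let $q^\delta=(1-\delta)q^*+\delta w\in\cQ$ and $z^\delta=z(q^\delta)$. Then
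\begin{equation}\label{eq:envelope}
\lambda^*\le\lambda(q^\delta)=(1-\delta)H(q^*,z^\delta)+\delta H(w,z^\delta).
\end{equation}
Since $H(q^*,z^\delta)\le\lambda^*$, it follows that $H(w,z^\delta)\ge\lambda^*$. Let $z$ be a limit point of $z^\delta$ as $\delta\to0$. Then $H(w,z)\ge\lambda^*$. Passing to the limit in \eqref{eq:envelope} also gives $H(q^*,z)\ge\lambda^*$, so $z=z(q^*)$ by the uniqueness in Lemma~\ref{lem:gibbs}.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Write $z(q^*)=(\pi,P)$, choose $a_0\in\cA_0$, and let $\PP$ be the law of the chain with transition matrix $P$ and initial state $a_0$. Then $\PP(\TM)=1$. Take the weights $A_{a,b}=1/P_{a,b}$ if $\bM_{a,b}=1$, and $A_{a,b}=1$ otherwise. By \eqref{eq:markov} and Theorem~\ref{thm:lln}, almost surely, for each $0\le j<p$,
\[
\lim_{n\to\infty}\frac{-\log\PP([X]_{pn+j})}{|\Delta_{pn+j}|}
=-\sum_{i=0}^{p-1}\gamma_i\sum_{a\in\cA_{i+1-j}}\ \sum_{b\in\cA_{i-j}}p\,\pi_aP_{a,b}\log P_{a,b}
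=H(w,z(q^*)),
\]
where $w_{i-j}=\gamma_i$ for $0\le i<p$. This vector $w$ belongs to $\cQ$, because $\sum_i\gamma_i=1$, $\gamma_i=d\gamma_{i+1}$ for $i<p-1$, and $\gamma_{p-1}\le d\gamma_0$. By Lemma~\ref{lem:optimal}, all $p$ limits are at least $\lambda^*$. Lemma~\ref{lem:bil}(1) now gives
\begin{equation}\label{eq:lower}
\dim_H\TM\ge\lambda^*\ge q_0^*\log\rho_*(\cL_{q^*}).
\end{equation}
The second inequality holds because $\lambda^*=q_0^*\log\rho$ for an eigenvalue $\rho$ of $\cL_{q^*}$.

\subsection{Upper bound}\label{sec:upper}

Let $q\in\cQ$, and let $\rho$ be any eigenvalue of $\cL_q$ with a nonnegative eigenvector. The restriction of this eigenvector to a class on which it is not identically zero is again an eigenvector. Renumber the classes cyclically so that this class is $\cA_0$. This changes neither $\cL_q$ nor the number $q_0$. Let $\lambda=q_0\log\rho$, take $P$ and $u$ from Lemma~\ref{lem:identity}, and let $\PP_a$ be the law of the chain with transition matrix $P$ and initial state $a$.

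Fix \emph{any} $t\in\TM$, with root label $a\in\cA_k$, say. Its labels on $\Xi_n$ lie in $\cA_{k-n}$. Put
\[
c_n=q_{k-n},\qquad J_n=-d^{-n}\log\PP_a([t]_n),\qquad U_n=d^{-n}\sum_{g\in\Xi_n}u_{t_g}.
\]
Every vertex has $d$ children, so averaging \eqref{eq:identity} over the pairs $(t_{\tilde g},t_g)$ with $g\in\Xi_n$ gives
\[
c_n\Big(J_n-\frac{J_{n-1}}d\Big)=\frac\lambda p+U_{n-1}-U_n .
\]
Sum over $1\le n\le pN$. The right side telescopes. Since $J_0=0$ and $J_{pN}\ge0$, we get
\[
\sum_{n=1}^{pN}\Big(c_n-\frac{c_{n+1}}d\Big)J_n\le N\lambda+2\max_b|u_b| .
\]
The coefficients on the left are nonnegative: this is exactly the constraint $q_i\le dq_{i+1}$, that is, $r_i\le d$. They are $p$-periodic, and their sum over a period is $1-d^{-1}$. Dividing by $N$ and using $d^n/|\Delta_n|\to1-d^{-1}$, we conclude that
\[
\underline{\dim}(\PP_a,t)=(1-d^{-1})\liminf_{n\to\infty}J_n\le\lambda .
\]
Lemma~\ref{lem:bil}(2), applied to each of the finitely many sets $\{t\in\TM:t_\epsilon=a\}$, gives $\dim_H\TM\le q_0\log\rho$. Taking the infimum over $\rho$, we obtain
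\begin{equation}\label{eq:upper}
\dim_H\TM\le q_0\log\rho_*(\cL_q)\qquad\text{for every }q\in\cQ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By \eqref{eq:lower} and \eqref{eq:upper}, the function $q_0\log\rho_*(\cL_q)$ attains its minimum at $q^*$, with value $\dim_H\TM$. By \eqref{eq:qr}, this is the stated formula. If $p=1$, then $\cR_{1,d}=\{1\}$ and $\cL_{\bM,1}=\bM$. Every nonnegative eigenvector of $\bM$ is then positive by Proposition~\ref{prop:eigen}, so its eigenvalue is the spectral radius.
\end{proof}

\begin{example}
Let $\cA_0=\{0\}$, $\cA_1=\{1,2\}$, and
\[
\bM=\begin{bmatrix}0&1&1\\1&0&0\\1&0&0\end{bmatrix}.
\]
The vector $x=(1,0,0)$ satisfies $\cL_q(x)=2^{r_1}x$, so $\lambda(q)=q_1\log2$. The least value of $q_1$ on $\cQ$ is $1/(d+1)$, whence $\dim_H\TM=(\log2)/(d+1)$. This matches a direct count. Levels with forced labels alternate with levels having two choices per vertex. When level $n$ is forced, the free vertices make up a proportion $1/(d+1)+o(1)$ of $\Delta_n$.
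\end{example}

\section{Discussion}\label{sec:discussion}

The proof accounts for each feature of the dimension formula. The exponents $r_i$ are ratios of the weights given to consecutive levels, and $\prod_ir_i=1$ says that these weights are periodic. The prefactor normalizes them. The condition $r_i\le d$ keeps the coefficients nonnegative after summation by parts. We close with two comments on questions raised in \cite[Section 5]{BLW}.
\begin{itemize}
\item By Lemma~\ref{lem:gibbs}, $\lambda(q)$ is a maximum of linear functions. An optimal operator is therefore found by minimizing a convex function of $p-1$ variables over a polytope. For any minimizer, Lemma~\ref{lem:identity} gives the transition matrix of a Markov measure of full dimension. We do not obtain a closed form for the minimizer.
\item The differentiability of $\Lambda_j^*$ and the dimension of $\TM$ for reducible $\bM$ are not addressed here. Irreducibility enters our dimension argument through the cyclic classes, the positivity in Proposition~\ref{prop:eigen}, the uniqueness in Lemma~\ref{lem:gibbs}, and Theorem~\ref{thm:lln}.
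\end{itemize}

\end{document}
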